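\documentclass[10pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,pifont}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{acor}[athm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{ques*}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\bZ}{\mathbb{Z}}\newcommand{\bN}{\mathbb{N}}\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}\newcommand{\bD}{\mathbb{D}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cH}{\mathcal{H}}\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cN}{\mathcal{N}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}\newcommand{\cR}{\mathcal{R}}\newcommand{\cX}{\mathcal{X}}
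\newcommand{\oP}{\overline{\mathcal{P}}{}}
\newcommand{\Map}{\mathrm{Map}}\newcommand{\PMap}{\mathrm{PMap}}
\newcommand{\Homeo}{\mathrm{Homeo}}\newcommand{\Br}{\mathrm{Br}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\sm}{\smallsetminus}
\newcommand{\cmark}{\ding{51}}\newcommand{\xmark}{\ding{55}}
\renewcommand{\geq}{\geqslant}\renewcommand{\leq}{\leqslant}

\title{Which big mapping class groups have homology of finite-type support?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Palmer and Wu asked when the mapping class group of an infinite-type surface has non-zero homology classes supported on a compact, or on a finite-type, subsurface. We give the complete answer for all surfaces of positive genus and all stable surfaces of genus zero, with vanishing results valid for arbitrary constant coefficients. In infinite genus the answer depends on whether the closure of the set of punctures is countable of finite Cantor--Bendixson rank. In genus zero with countably many ends, such classes exist exactly when there are at least four maximal ends, which disproves a prediction of Palmer and Wu. An example shows that our genus-zero criterion fails without stability.
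\end{abstract}
\maketitle

\section*{Introduction}

Let $L$ be the Loch Ness monster surface. The group $\Map_c(L)$ of its compactly-supported mapping classes is the stable mapping class group, whose homology was computed by Madsen and Weiss \cite{MW}. Palmer and Wu showed that, over a field, none of this homology survives in the full mapping class group.

\begin{thm*}[{\cite[Theorem A]{PW}}]
With coefficients in a field, the inclusion $\Map_c(L)\subset\Map(L)$ is trivial on homology in positive degrees.
\end{thm*}

They left the integral case open. The simplest of our results settles it.

\begin{athm}\label{A}
The map $H_d(\Map_c(L);R)\to H_d(\Map(L);R)$ is zero for every abelian group $R$ and all $d>0$.
\end{athm}

\subsection*{The general questions.}
Let $S$ be a connected, orientable surface of infinite type without boundary. Write $g_S$ for its genus, $E$ for its space of ends, $\cP\subset E$ for its set of punctures (isolated planar ends) and $p_S=|\cP|$. The following questions are posed in \cite{PW}.

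\begin{ques*}
Does some non-zero class of positive degree in $H_*(\Map(S))$ come from
\begin{enumerate}[nosep,label=\textup{(\Roman*)}]
\item $\Map(\Sigma)$, for a compact subsurface $\Sigma\subset S$?
\item the pure mapping class group $\PMap(\Sigma)$, for a properly-embedded finite-type $\Sigma\subset S$?
\item $\Map(\Sigma)$, for a properly-embedded finite-type $\Sigma\subset S$?
\end{enumerate}
\end{ques*}

Each kind of class is also of the next kind, and the classes in (II) are those coming from $\Map_c(S)$. We call an answer \emph{positive} if there is such a class with integral coefficients, and \emph{negative} if there is none with any constant coefficients.

Palmer and Wu proved that all three answers are positive if $0<g_S<\infty$ \cite[Theorem C]{PW}. In genus $0$ and $\infty$ they left several families open, and almost all of their vanishing results need field coefficients. Table \ref{tab} gives the answers obtained by combining their positive results with the theorems below.

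\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|ccc|}
\hline
&&(I)&(II)&(III)\\ \hline
$g_S=\infty$ & no mixed end, and $\cP$ has finite depth &\xmark&\cmark&\cmark\\
& otherwise &\xmark&\xmark&\xmark\\ \hline
$0<g_S<\infty$ & always &\cmark&\cmark&\cmark\\ \hline
$g_S=0$, $E$ stable & $|F|\geq4$, or at least two deficient ends &\cmark&\cmark&\cmark\\
& $p_S\in\{2,3\}$ &\xmark&\xmark&\cmark\\
& otherwise &\xmark&\xmark&\xmark\\ \hline
\end{tabular}
\medskip
\caption{Positive (\cmark) and negative (\xmark) answers. See Definitions \ref{def:depth} and \ref{def:deficient}.}\label{tab}
\end{table}

\subsection*{Results in infinite genus.}

\begin{defn}\label{def:depth}
Let $\oP$ be the closure of $\cP$ in $E$, and $\oP^{(k)}$ its $k$th derived set. A \emph{mixed end} is a non-planar end lying in $\oP$. We say that $\cP$ has \emph{finite depth} $k\in\{0,1,2,\ldots\}$ if $\oP^{(k)}$ is finite and non-empty.
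\end{defn}

\begin{athm}\label{B}
Let $g_S=\infty$.
\begin{enumerate}[nosep,label=\textup{(\arabic*)}]
\item Question \textup{(I)} has a negative answer.
\item If $S$ has no mixed end and $\cP$ has finite depth $k$, then \textup{(II)} and \textup{(III)} have positive answers. The image of $H_{2j}(\Map_c(S))\to H_{2j}(\Map(S))$ contains an element of infinite order for all $j\geq\max(k,1)$.
\item In every other case, \textup{(II)} and \textup{(III)} have negative answers.
\end{enumerate}
\end{athm}

For example, remove a copy of the ordinal interval $[0,\omega^\alpha]$ from $L$. The resulting surface has non-zero classes of finite-type support if and only if $\alpha$ is finite.

Theorem B of \cite{PW} contains part (2) for $k=0$. Over fields, it also contains part (1), and part (3) when $p_S=0$ or there is a mixed end. Questions (II) and (III) were left open for all surfaces with $p_S=\infty$ and no mixed end. Euler classes at finitely many marked points of an infinite-type surface are studied in \cite[\S8]{PW} and \cite{BJM}. Part (2) comes from summing their powers over infinitely many punctures.

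\subsection*{Results in genus zero.}
An end is \emph{stable} if all of its sufficiently small clopen neighbourhoods are homeomorphic as pointed spaces, and $E$ is \emph{stable} if all of its points are. This condition is due to Mann and Rafi \cite{MR}; see \cite[Proposition 3.2]{BDR} for this formulation. It holds if $E$ is countable and, in genus zero, if $p_S<\infty$.

\begin{defn}\label{def:deficient}
Let $F\subset E$ be the union of the finite orbits of $\Map(S)$. An orbit is \emph{thin} if it is infinite but has only finitely many accumulation points; these necessarily lie in $F$. An end $e\in F$ is \emph{deficient} if some thin orbit does not accumulate at $e$.
\end{defn}

\begin{athm}\label{C}
Let $g_S=0$.
\begin{enumerate}[nosep,label=\textup{(\arabic*)}]
\item If $|F|\geq4$, or if at least two ends are deficient, then \textup{(I)--(III)} have positive answers.
\item If neither condition holds and $E$ is stable, then \textup{(I)} and \textup{(II)} have negative answers. So does \textup{(III)}, unless $p_S\in\{2,3\}$.
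\end{enumerate}
\end{athm}

The case $|F|\geq4$ is \cite[Theorem E]{PW}, and (III) has a positive answer for $p_S\in\{2,3\}$ by \cite[Theorem D]{PW}. Vanishing was known for $p_S\leq1$ and, over fields, for $E\cong[0,\omega^\alpha]$ \cite[Theorems D and F]{PW}.

\begin{ex}\label{ex:Y}
For $n\geq1$, let $Y_n$ be obtained from $[0,\omega^n]$ by attaching a Cantor set at the single point $y_n=\omega^n$. Let $E=[0,\omega^2]\sqcup(\bN\times Y_1)^+$, where $+$ denotes one-point compactification. Then $F$ has only two points. Both are deficient, because of the orbits of $\omega$ and $y_1$, so all three answers are positive.
\end{ex}

If $E\cong[0,\omega^\alpha\cdot n]$ with $\alpha\geq1$, then $|F|=n$ and every infinite orbit accumulates at all of $F$. If $p_S<\infty$, then $F=\cP$ and no orbit is thin. Hence:

\begin{acor}\label{D}
Let $g_S=0$. If $E\cong[0,\omega^\alpha\cdot n]$, then \textup{(I)--(III)} have positive answers for $n\geq4$ and negative answers for $n\leq3$. If $p_S<\infty$, then \textup{(I)} and \textup{(II)} have positive answers for $p_S\geq4$ and negative answers for $p_S\leq3$.
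\end{acor}

Palmer and Wu predicted a negative answer for $n=2$ and a positive one for $n=3$. The first prediction is thus correct and the second is not.

It is natural to hope that Theorem \ref{C}(2) holds without stability. This is false.

\begin{athm}\label{E}
There is a genus-zero surface $S$ with no finite and no thin orbits of ends on which some Dehn twist has infinite order in $H_1(\Map(S))$.
\end{athm}

We do not have a complete criterion for unstable surfaces of genus zero. These are the only surfaces for which the questions remain open, and Theorem \ref{C}(1) and Proposition \ref{prop:vanishing} settle some of them.

\subsection*{Outline.}
The facts that we need about end-spaces are in \S\ref{s:ends}. The vanishing results are proved in \S\ref{s:shift}--\S\ref{s:filling} for infinite genus and in \S\ref{s:zero} for genus zero. The non-vanishing results are proved in \S\ref{s:nonzero}.

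\section{End-spaces and stable ends}\label{s:ends}

\subsection{Surfaces.}
Surfaces are connected, oriented and second countable, and subsurfaces are properly embedded. Homeomorphisms preserve orientation, and mapping classes fix the boundary pointwise. We write $\Sigma^n_{g,b}$ for the surface of genus $g$ with $n$ punctures and $b$ boundary circles. Homology is integral unless stated otherwise, and $R$ is any abelian group.

An \emph{end-space} is a compact, metrisable, totally disconnected space. We use the classification of surfaces \cite{Ri} in the following form. For two surfaces with compact boundary, the same genus and the same number of boundary circles, any homeomorphism of end-spaces matching the non-planar ends is induced by a homeomorphism of surfaces, which may be prescribed on the boundary. An end-space in the interior of a surface lies in a disc, so the Alexander trick gives:

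\begin{lem}\label{lem:move}
If $A,A'$ are homeomorphic end-spaces in the interior of a compact surface $\Sigma$, then some homeomorphism of $\Sigma$, isotopic to the identity relative to $\partial\Sigma$, takes $A$ to $A'$.\qed
\end{lem}

\subsection{Stable ends.}
Two points of end-spaces have the same \emph{type} if they have homeomorphic pointed clopen neighbourhoods. Two planar ends of $S$ have the same type exactly when they lie in the same orbit, since one can exchange small disjoint neighbourhoods. A clopen neighbourhood $U$ of $e$ is \emph{stable} if $(U',e)\cong(U,e)$ for every clopen $U'\subset U$ containing $e$. In this case we say that $e$ \emph{absorbs} an end-space $A$ if $A$ is homeomorphic to a compact open subset of $U\sm\{e\}$. The following is immediate from the definitions.

\begin{lem}\label{lem:absorb}
Let $U$ be a stable neighbourhood of $e$.
\begin{enumerate}[nosep,label=\textup{(\arabic*)}]
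\item If $e$ absorbs $A$, then $A\sqcup U\cong U$, and a sequence of disjoint clopen copies of $A$ converges to $e$.
\item The spaces absorbed by $e$ are closed under finite disjoint unions and passing to clopen subsets.
\item If points of the same type as $x$ accumulate at $e$, then $e$ absorbs all sufficiently small clopen neighbourhoods of $x$.\qed
\end{enumerate}
\end{lem}

The next lemma is a back-and-forth argument in the style of Knaster and Reichbach \cite{KR}.

\begin{lem}\label{lem:backforth}
Let $Z\subset X$ and $Z'\subset X'$ be non-empty closed subsets of end-spaces. Suppose that each point of $X\sm Z$ has a clopen neighbourhood with a clopen copy in $N\sm Z'$ for every open $N\subset X'$ meeting $Z'$, and likewise with the roles reversed. Then any homeomorphism $h\colon Z\to Z'$ extends to a homeomorphism $X\to X'$.
\end{lem}
\begin{proof}
Partition $X\sm Z$ into compact open sets $A_1,A_2,\ldots$ with the stated property and with diameters tending to zero. Their distances from $Z$ also tend to zero. Partition $X'\sm Z'$ similarly. At stage $n$, choose $z\in Z$ nearest to $A_n$, and match the unused part of $A_n$ with an unused clopen copy of it in $X'\sm Z'$ within distance $1/n$ of $h(z)$. This is possible because the set used so far is compact and misses $Z'$. Then do the same for $A_n'$, using $h^{-1}$. This gives a homeomorphism $X\sm Z\to X'\sm Z'$, and the distance conditions make its union with $h$ continuous along $Z$.
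\end{proof}

Taking $Z$ and $Z'$ to be points, we obtain:

\begin{cor}\label{cor:wedge}
If $U$ is a stable neighbourhood of $e$, then $U\cong(\bN\times(U\sm\{e\}))^+$.\qed
\end{cor}

The next result is the reason that Theorem \ref{B} needs no stability hypothesis. Put $Q_r=\oP^{(r)}\sm\oP^{(r+1)}$, so that $Q_0=\cP$.

\begin{prop}\label{prop:chain}
Suppose that $S$ has no mixed end and that $\oP^{(r)}\neq\varnothing$ for all finite $r$. Then there are stable planar ends $z_0,z_1,\ldots$, not necessarily distinct, such that $z_0$ is a puncture and the orbit of $z_i$ accumulates at $z_{i+1}$.
\end{prop}
\begin{proof}
Let $X$ be a clopen set of planar ends and $Z\subset X$ a point or a Cantor set. Call $(X,Z)$ \emph{good} if all points of $X\sm Z$ are stable, and each type occurring in $X\sm Z$ occurs in $N\sm Z$ for every open $N$ meeting $Z$. Intersecting with a clopen set that meets $Z$ gives a good pair with the same types. By Lemma \ref{lem:backforth}, the points of $Z$ are therefore stable and all of one type. This type is determined by the set of types in $X\sm Z$ and by whether $Z$ is a point.

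We claim that the planar ends outside $\oP^{(r)}$ are stable and have finitely many types. For $r=0$ they all have Cantor set neighbourhoods. If the claim holds for $r$, then $(X,\{z\})$ is good for each $z\in Q_r$ and each small enough clopen neighbourhood $X$ of $z$. So it holds for $r+1$.

Suppose that every $Q_r$ is non-empty. Each point of $Q_{r+1}$ is a limit of points of $Q_r$, and hence of points of $Q_r$ of a single type. K\H{o}nig's lemma, applied to the finite sets of types in the $Q_r$, gives the required sequence.

Otherwise some $\oP^{(r)}$ is a Cantor set. Choose a clopen set $X$ of planar ends meeting it, and consider in turn the finitely many types of planar ends outside $\oP^{(r)}$. If one of them fails to accumulate at some point of $X\cap\oP^{(r)}$, shrink $X$ to a neighbourhood of that point avoiding the type. At the end, $(X,X\cap\oP^{(r)})$ is good. Take $z_1=z_2=\cdots$ to be any point of $X\cap\oP^{(r)}$.
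\end{proof}

\section{Shiftable subsurfaces and acyclic groups}\label{s:shift}

Let $\Sigma$ be a surface whose boundary is one circle. A \emph{$\Sigma$-half-plane} is obtained from a closed half-plane by replacing each member of an infinite, locally finite family of disjoint interior discs with a copy of $\Sigma$. Any two $\Sigma$-half-planes are homeomorphic (\cite{BM}; compare \cite[Lemma 3.9]{PW}). The homeomorphism may be prescribed on the boundary line, using a collar, and on one copy of $\Sigma$.

As in \cite{PW}, a subsurface $\Sigma$ of a surface $W$ is \emph{shiftable} if it is one of the copies in a properly-embedded $\Sigma$-half-plane in $W$. This holds whenever a sequence of disjoint copies of $\Sigma$ in $W\sm\Sigma$ converges to an end: join $\Sigma$ and a subsequence of the copies in a chain, by a locally finite family of disjoint arcs, and thicken.

\begin{prop}\label{prop:shift}
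If $\Sigma\subset W$ is shiftable, then $\Map(\Sigma)\to\Map(W)$ factors through an acyclic group. In particular it is zero on $H_d(-;R)$ for all $d>0$.
\end{prop}

The last statement is proved over fields in \cite[\S3]{PW}. We use the same infinite repetition argument, due to Mather \cite{Ma} (see also \cite{Va,Be}), but apply it to a single intermediate group. The point is that acyclicity of a group can be tested over fields.

\begin{proof}
We may take $W$ to be $\bR\times[0,\infty)$ with small copies of $\Sigma$ at the integer points $(i,j)$ with $j\geq2$, the given copy being at $(0,2)$. For $n\geq0$, let $W_n$ be the part over $[-n-\frac12,n+\frac12]\times[2^{-n},\infty)$. Put $\Gamma_n=\Map(W_n)$ and $\Gamma=\colim\Gamma_n$. Our homomorphism factors through $\Gamma$.

The vertical axis cuts the closure of $W_{n+1}\sm W_n$ into two $\Sigma$-half-planes, and it does the same to the closure of $W\sm W_n$. So there is a homeomorphism $W_{n+1}\cong W$ that is the identity on $W_n$. Use it to transport to $W_{n+1}$ the horizontal translation of $W$ by $2n+2$, damped to the identity below height $2^{-n}$. We obtain a homeomorphism $t$ of $W_{n+1}$ such that the sets $t^i(W_n)$ are disjoint and locally finite. Hence
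\[
\psi_r(g)=\prod_{i\geq r}t^igt^{-i}\qquad(r=0,1)
\]
defines two conjugate homomorphisms $\Gamma_n\to\Gamma_{n+1}$. The images of $\Gamma_n$ and $\psi_1$ commute, and $\psi_0(g)=g\psi_1(g)$.

Let $\Bbbk$ be a field and $d>0$, and assume inductively that $H_i(\Gamma;\Bbbk)=0$ for $0<i<d$. Any element of $H_d(\Gamma;\Bbbk)$ is then represented, for large $n$, by a class $c\in H_d(\Gamma_n;\Bbbk)$ with coproduct $c\otimes1+1\otimes c$. In $H_d(\Gamma_{n+1};\Bbbk)$ we get $\psi_{1*}c=\psi_{0*}c=c+\psi_{1*}c$, so $c=0$. Thus $\Gamma$ is acyclic over every field. Its reduced integral homology is therefore both torsion and uniquely divisible, so it vanishes.
\end{proof}

Following \cite[\S4]{PW}, we use homological stability to reduce to one boundary circle.

\begin{lem}\label{lem:harer}
Let $g_S=\infty$. A class in $H_d(\Map(S);R)$ supported on a finite-type subsurface with $n$ punctures is supported on a subsurface homeomorphic to $\Sigma^n_{g,1}$ for some $g$.
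\end{lem}
\begin{proof}
Enlarge the support to some $\Sigma^n_{g,b}$ with $g$ large compared with $d$. By Harer stability \cite{Ha}, an inclusion $\Sigma^n_{g,1}\subset\Sigma^n_{g,b}$ induces an isomorphism on the homology of pure mapping class groups in degrees at most $d+1$. Comparing the extensions by the symmetric group gives an isomorphism on $H_d(\Map(-);R)$.
\end{proof}

\begin{cor}\label{cor:easy}
Let $g_S=\infty$. Then \textup{(I)} has a negative answer. If $p_S=0$ or $S$ has a mixed end, so do \textup{(II)} and \textup{(III)}.
\end{cor}
\begin{proof}
A sequence of disjoint copies of $\Sigma_{g,1}$ converges to any non-planar end, and a sequence of disjoint copies of $\Sigma^n_{g,1}$ converges to any mixed end. Apply Lemma \ref{lem:harer} and Proposition \ref{prop:shift}.
\end{proof}

This proves Theorems \ref{A} and \ref{B}(1).

\section{Filling in planar ends}\label{s:filling}

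Without a mixed end, a subsurface containing both genus and punctures is not shiftable. To finish the proof of Theorem \ref{B}(3), we show that the punctures can be removed from the support of a class once enough planar ends have been added.

For an end-space $A$ in the interior of a disc, put $\bD_A=\bD^2\sm A$ and $\cH_A=H_*(\Map(\bD_A))$, with coefficients in $\bZ$ or a field. Inner automorphisms act trivially on homology, so by Lemma \ref{lem:move} this depends, up to canonical isomorphism, only on the homeomorphism type of $A$. Placing discs side by side gives an associative, graded-commutative product $\cH_A\otimes\cH_B\to\cH_{A\sqcup B}$. Let $[A]\in\cH_A$ be the generator in degree zero, and let $\epsilon$ be the augmentation, which sends each $[A]$ to $1$ and vanishes in positive degrees. If $U$ is a stable neighbourhood of a point that absorbs $A$, then $\bD_A$ is shiftable in $\bD_{A\sqcup U}\cong\bD_U$. So Proposition \ref{prop:shift} gives
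\begin{equation}\label{eq:absorb}
w\cdot[U]=\epsilon(w)[U]\qquad\text{for all }w\in\cH_A.
\end{equation}

Let $\cI$ be a countable set of homeomorphism types of end-spaces, closed under finite disjoint unions and passing to clopen subsets. Assume that each member of $\cI$ is absorbed by a point with a stable neighbourhood in $\cI$. Fix a sequence $B_1,B_2,\ldots$ listing each member of $\cI$ infinitely often.

\begin{prop}\label{prop:fill}
Let $\Sigma$ be a compact surface with non-empty boundary, and let $A\in\cI$ be embedded in its interior. Form the boundary connected sums $\Sigma\sm A_m=(\Sigma\sm A)\natural\bD_{B_1}\natural\cdots\natural\bD_{B_m}$. Then filling in the ends induces an isomorphism
\[
\colim_m H_*(\Map(\Sigma\sm A_m);R)\longrightarrow H_*(\Map(\Sigma);R).
\]
\end{prop}

This is in the spirit of the group-completion theorem \cite{MS} and of stabilised non-abelian Poincar\'e duality \cite{Mi}. For a Cantor set, related results without stabilisation are known in degree one \cite{CC} and for the disc \cite{PW1}.

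The proof uses a complex of arcs. Suppose that $\Sigma$ is not a disc, and fix a non-separating arc $a$ between distinct points $p,q\in\partial\Sigma$, away from the interval used for the connected sums. The vertices of $X(A)$ are the isotopy classes in $\Sigma\sm A$ of arcs from $p$ to $q$ that are isotopic to $a$ in $\Sigma$. All isotopies fix endpoints. Distinct vertices span a simplex if they have representatives with disjoint interiors.

\begin{lem}\label{lem:arcs}
The complex $X(A)$ is contractible.
\end{lem}
\begin{proof}
By Lemma \ref{lem:move} we may assume that $a$ misses $A$. Let $a'$ be a nearby parallel copy of $a$, with endpoints $p',q'$. Consider a simplicial map from a finite complex to $X(A)$. Represent the image of each vertex $v$ by an arc $\alpha_v$ transverse to $a'$, so that adjacent vertices have arcs with disjoint interiors.

If some $\alpha_v$ meets $a'$, then they form a bigon in $\Sigma$ \cite[\S1.2.7]{FM}. Among all these bigons, for all $v$, choose one that is minimal under inclusion, say with a side on $\alpha_v$. Neither $a'$, nor $\alpha_v$, nor an arc $\alpha_w$ with $w$ adjacent to $v$ enters its interior, since it would cut off a smaller bigon. Push $\alpha_v$ across the bigon to just beyond $a'$. The new arc misses $A$, is isotopic to $a$ in $\Sigma$, and can be taken to have interior disjoint from $\alpha_v$ and from all these $\alpha_w$. Substituting it for $\alpha_v$ changes the map by a homotopy and reduces the number of intersections with $a'$.

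Eventually all the arcs miss $a'$. The image then lies in the star of an arc running very close to the path $[p,p']\cup a'\cup[q',q]$, so the map is null-homotopic.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fill}]
Let $\Br(\Sigma,A)$ be the kernel of the surjection $\Map(\Sigma\sm A)\to\Map(\Sigma)$. By the Hochschild--Serre spectral sequence, it is enough to show that $\colim\Br(\Sigma,A_m)$ is acyclic. We may do this over a field $\Bbbk$. Put
\[
\cM(\Sigma)=\bigoplus_{A\in\cI}H_*(\Br(\Sigma,A);\Bbbk),\qquad \cH=\cM(\bD^2)=\bigoplus_{A\in\cI}\cH_A.
\]
The summands are well defined by Lemma \ref{lem:move}. Let $\cM_\infty(\Sigma)$ be the colimit of $\cM(\Sigma)$ under the stabilisations by $\bD_{B_1},\bD_{B_2},\ldots$. It suffices to show that $\epsilon\colon\cM_\infty(\Sigma)\to\Bbbk$ is an isomorphism. We use induction on the rank of $\pi_1(\Sigma)$.

For the disc, $\cM_\infty(\bD^2)$ is the localisation of the ring $\cH$ at the central elements $[B]$, $B\in\cI$. By \eqref{eq:absorb}, this localisation is $\epsilon\colon\cH\to\Bbbk$. This proves the base case. Since localisations are flat, it also shows that
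\begin{equation}\label{eq:tor}
\mathrm{Tor}^{\cH}_*(\Bbbk,\Bbbk)=\Bbbk,\quad\text{concentrated in degree zero.}
\end{equation}

For the inductive step, let $\Sigma'$ be $\Sigma$ cut along $a$. The arcs of an $s$-simplex of $X(A)$ are ordered from left to right, and $\Br(\Sigma,A)$ preserves this order. They cut $\Sigma\sm A$ into a surface $\Sigma'\sm A'$ and bigons $\bD_{C_1},\ldots,\bD_{C_s}$, with every $C_i$ non-empty. Any two such systems of $s+1$ arcs are ambient isotopic in $\Sigma$. Applying Lemma \ref{lem:move} in each piece, we see that orbits of $s$-simplices correspond to tuples of homeomorphism types $(A',C_1,\ldots,C_s)$ with $C_i\neq\varnothing$ and disjoint union $A$. The stabiliser in $\Map(\Sigma\sm A)$ of a system of arcs is the mapping class group of the cut surface, and $\Map(\Sigma')\to\Map(\Sigma)$ is injective. So the stabiliser in $\Br(\Sigma,A)$ is
\[
\Br(\Sigma',A')\times\Map(\bD_{C_1})\times\cdots\times\Map(\bD_{C_s}).
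\]

Sum the equivariant homology spectral sequences over $A\in\cI$. By Lemma \ref{lem:arcs}, we obtain
\[
E^1_{s,*}=\cM(\Sigma')\otimes\bar\cH^{\otimes s}\ \Longrightarrow\ \cM(\Sigma),\qquad\text{where }\bar\cH=\bigoplus_{C\neq\varnothing}\cH_C\cong\cH/\Bbbk\cdot1.
\]
The inner face maps multiply adjacent factors of $\bar\cH$. The outer ones glue the first or last bigon to $\Sigma'$. Stabilisation induces equivariant maps $X(A)\to X(A\sqcup B)$, which act on $E^1$ by stabilising the first factor. In the colimit this factor becomes $\Bbbk$, by induction, and the outer face maps become $\epsilon$. So the colimit of $(E^1,d^1)$ is the normalised bar complex computing $\mathrm{Tor}^\cH_*(\Bbbk,\Bbbk)$. Now \eqref{eq:tor} gives $\cM_\infty(\Sigma)=\Bbbk$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(3)]
By Corollary \ref{cor:easy}, we may assume that $S$ has punctures and no mixed end. As $\cP$ does not have finite depth, Proposition \ref{prop:chain} provides ends $z_0,z_1,\ldots$. Let $\cI$ consist of the spaces absorbed by some $z_i$. Since $z_{i+1}$ absorbs a stable neighbourhood of $z_i$, the set $\cI$ satisfies our assumptions and contains all finite sets.

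By Lemma \ref{lem:harer}, it suffices to treat a class $c\in H_d(\Map(\Sigma\sm A);R)$, where $d>0$, $\Sigma=\Sigma_{g,1}$, the set $A$ is finite and $\Sigma\sm A\subset S$. Deleting a collar of $\partial\Sigma$ that contains $A$ leaves a compact subsurface $\Sigma_0\cong\Sigma$. Let $c_0\in H_d(\Map(\Sigma_0);R)$ have the same image as $c$ in $H_d(\Map(\Sigma);R)$. By Proposition \ref{prop:fill}, the classes $c$ and $c_0$ agree on $(\Sigma\sm A)\natural\bD_B$ for some $B\in\cI$. Near some $z_i$ there is a copy of $\bD_B$ disjoint from $\Sigma\sm A$. Joining the two by a band shows that $c$ and $c_0$ agree in $H_d(\Map(S);R)$, where $c_0$ vanishes by Corollary \ref{cor:easy}.
\end{proof}

\section{Vanishing in genus zero}\label{s:zero}

Throughout this section $g_S=0$.

\subsection{Reduction to multi-twists.}
The Dehn twists about $d$ disjoint simple closed curves, which may be parallel or inessential, define a homomorphism from $\bZ^d$ to the mapping class group. We call the image of the fundamental class of $\bZ^d$ a \emph{multi-twist class}.

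Label the boundary circles of $\Sigma_{0,n+1}$ as $\partial_0,\ldots,\partial_n$. Then $\Map(\Sigma_{0,n+1})\cong\bZ^n\times PB_n$, where $PB_n$ is the pure braid group. By \cite{Ar}, the homology of this group is free abelian, and its cohomology ring is generated by degree-one classes $\omega_{ij}$ for $1\leq i\leq j\leq n$: the winding numbers for $i<j$ and the framings for $i=j$. The class $\omega_{ij}$ takes the value $1$ on a Dehn twist if its curve separates both $\partial_i$ and $\partial_j$ from $\partial_0$, and $0$ otherwise. Capping boundary circles with punctured discs forgets their framings, so
\begin{equation}\label{eq:split}
\Map(\Sigma_{0,n+m+1})\cong\bZ^m\times\PMap(\Sigma^m_{0,n+1}).
\end{equation}

\begin{prop}\label{prop:reduce}
Suppose that all multi-twist classes of positive degree vanish in $H_*(\Map(S))$. Then \textup{(I)} and \textup{(II)} have negative answers. So does \textup{(III)} if $p_S\in\{0,1,\infty\}$.
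\end{prop}
\begin{proof}
We first describe generators for the homology of $\Map(\Sigma)$, where $\Sigma=\Sigma^m_{0,n+1}$. They are familiar from the study of configuration spaces \cite{Co,Na}. Put $G=\Map(\Sigma_{0,n+1})$, and let $\mathbf k=(k_1,\ldots,k_n)$ have sum $k\leq m$. Place $k_i$ punctures on distinct concentric circles in a collar of $\partial_i$, and the other $m-k$ in a disc $D$ in a collar of $\partial_0$. We obtain homomorphisms over $G$,
\[
\rho_{\mathbf k}\colon G\times\bZ^k\times B_{m-k}\longrightarrow\Map(\Sigma).
\]
Here $G$ acts outside the collars, $\bZ^k$ pushes the punctures around their circles, and the braid group $B_{m-k}$ acts in $D$. We claim that the $\rho_{\mathbf k}$ are jointly surjective on $H_*(-;R)$.

The kernel of $\Map(\Sigma)\to G$ is classified by the unordered configuration space $C_m$ of the plane minus $n$ points on a horizontal line. Draw a vertical ray down from each missing point, avoiding $D$. Let $V_k\subset C_m$ be the open set of configurations with at most $k$ points on the rays. Then $V_k\sm V_{k-1}$ is a closed submanifold of $V_k$ with trivial normal bundle of rank $k$. Its components are indexed by the $\mathbf k$ with sum $k$, and each is homotopy equivalent to $C_{m-k}(D)$. The map $(\bS^1)^k\times C_{m-k}(D)\to V_k$ corresponding to $\mathbf k$ meets this submanifold transversely, in $\{\mathrm{pt}\}\times C_{m-k}(D)$. By the Thom isomorphism, these maps are jointly surjective onto $H_*(V_k,V_{k-1};R)$. By induction on $k$, they are jointly surjective onto $H_*(C_m;R)$.

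In particular $G$ acts trivially on $H_*(C_m;R)$. As $H_*(G)$ is free, the $\rho_{\mathbf k}$ are jointly surjective on the $E^2$ pages of the Hochschild--Serre spectral sequences over $G$. The spectral sequences of the products collapse, so the same holds on $E^\infty$, and the claim follows.

A push around a circle is a difference of two Dehn twists. So the claim for $m=1$, together with \eqref{eq:split} and induction on $n$, shows that multi-twist classes span $H_*(G)$. Since $H_*(G;R)=H_*(G)\otimes R$, the answer to (I) is negative. By \eqref{eq:split}, so is the answer to (II), which coincides with (III) if $p_S\leq1$.

Finally, let $p_S=\infty$ and $\Sigma\subset S$. Choose $\partial_0$ to bound a component of $S\sm\Sigma$ with infinitely many punctures, and let $W$ be the union of this component with the collar of $\partial_0$. The punctured disc $D$ is shiftable in $W$, and $G\times\bZ^k$ is supported outside $W$. By the claim, we need only consider products $\gamma\times\beta$ with $\gamma\in H_*(G\times\bZ^k)$ and $\beta\in H_*(B_{m-k};R)$. If $\beta$ has positive degree, it dies in $\Map(W)$ by Proposition \ref{prop:shift}, so the product dies in $\Map(S)$. Otherwise the product comes from $\PMap(\Sigma)$.
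\end{proof}

\subsection{Negligible sets of ends.}
Fix $d\geq1$ disjoint numbered circles in $\bS^2$, and let $V$ be the set of complementary regions. Given a continuous map $\lambda\colon E\to V$, embed $E$ in $\bS^2$ with $\lambda^{-1}(v)$ in the region $v$. The complement is homeomorphic to $S$, so the circles define a multi-twist class $\Phi(\lambda)\in H_d(\Map(S))$. All multi-twist classes arise in this way. By Lemma \ref{lem:move}, $\Phi(\lambda)$ depends only on the homeomorphism types of the fibres $\lambda^{-1}(v)$.

\begin{lem}\label{lem:poly}
Let $N>2d$, let $D_1,\ldots,D_N\subset E$ be disjoint clopen sets and let $v\in V$. For $T\subset\{1,\ldots,N\}$, let $\lambda_T$ equal $v$ on $\bigcup_{j\in T}D_j$ and $\lambda$ elsewhere. Then $\sum_T(-1)^{|T|}\Phi(\lambda_T)=0$.
\end{lem}
\begin{proof}
Choose a clopen partition $E=A_1\sqcup\cdots\sqcup A_n$ such that $\lambda$ is constant on each part and each $D_j$ is a union of parts. Choose $\Sigma_{0,n+1}\subset S$ such that $\partial_i$ cuts off $A_i$ and $\partial_0$ bounds a disc. We can realise each $\lambda_T$ by curves in $\Sigma_{0,n+1}$, always with $\partial_0$ in the region $v$. This lifts $\Phi(\lambda_T)$ to a multi-twist class $\phi_T\in H_d(\Map(\Sigma_{0,n+1}))$.

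The value of $\omega_{i_1j_1}\cdots\omega_{i_dj_d}$ on $\phi_T$ is the determinant of the values of its factors on the $d$ twists. It depends only on the restriction of $\lambda_T$ to the at most $2d$ parts whose indices occur. Some $D_j$ contains none of these parts, so the values for $T$ and $T\cup\{j\}$ agree. Hence every cohomology class vanishes on $\sum(-1)^{|T|}\phi_T$. Since the homology is free, this sum is zero.
\end{proof}

Call a clopen set $C\subset E$ \emph{$d$-negligible} if, for every system of $d$ circles, $\Phi(\lambda)$ depends only on the restriction of $\lambda$ to $E\sm C$. This property passes to finite unions and to clopen subsets.

\begin{lem}\label{lem:negligible}
If the orbit of $x$ accumulates at infinitely many stable ends, then for each $d$ the end $x$ has a $d$-negligible neighbourhood.
\end{lem}
\begin{proof}
Let $N=2d+1$. Choose $2N$ of these stable ends, with disjoint stable neighbourhoods $D_1,\ldots,D_{2N}$ missing $x$. Let $C$ be a clopen neighbourhood of $x$ that misses the $D_j$ and is absorbed by all $2N$ ends. It suffices to compare maps $\lambda,\lambda'$ that differ only on a clopen set $A\subset C$, where they take constant values $v\neq v'$.

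Apply Lemma \ref{lem:poly} to $D_1,\ldots,D_N$ and $v$, and then to $D_{N+1},\ldots,D_{2N}$ and $v'$. In the evident notation,
\[
\Phi(\lambda)=\sum_{T,T'\neq\varnothing}(-1)^{|T|+|T'|}\Phi(\lambda_{T,T'}),
\]
and similarly for $\lambda'$. In each term, the fibres over $v$ and over $v'$ each contain some $D_j$. Since $D_j\sqcup A\cong D_j$, the maps $\lambda_{T,T'}$ and $\lambda'_{T,T'}$ have homeomorphic fibres. So the two sums agree term by term.
\end{proof}

\subsection{The twist around a stable end.}
The next construction resembles the realisation of Thompson's group $T$ by mapping classes in \cite{KS}.

\begin{lem}\label{lem:twist}
If $U$ is a stable neighbourhood of $e$, then the boundary twist vanishes in $H_1(\Map(\bD_U))$.
\end{lem}
\begin{proof}
The perfect group $\widetilde{\mathrm{PSL}}_2(\bR)$ acts on $\bR$, with a central element $z$ acting as the unit translation. Choose a finitely generated subgroup $\Lambda$ with $z\in[\Lambda,\Lambda]$. Blow up the points of a countable dense $\Lambda$-invariant subset of $\bS^1=\bR/\bZ$ to intervals, as in Denjoy's construction. This gives a new action of $\Lambda$ on $\bR$ in which $z$ is still the unit translation. The induced action on $\bS^1$ preserves a Cantor set $K$ and permutes the complementary intervals by affine maps.

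Let $W=(\bS^1\times[0,\infty))\sm(K\times[1,\infty))$. It is obtained from $(\bS^1\times[0,1])\sm(K\times\{1\})$ by attaching open collars to the boundary lines. So $W\cong\bS^1\times[0,1)$, and $W^+$ is a disc. Embed $U\sm\{e\}$ as a closed subset of $[2,\infty)$, and let $A\subset W$ be its product with the set of midpoints of the components of $\bS^1\sm K$. Then $A$ is closed in $W$, and $A^+\cong U$ by Corollary \ref{cor:wedge}. Thus $W\sm A\cong\bD_U$.

For $g\in\Lambda$, define a homeomorphism of $W\sm A$ by
\[
h_g(\theta,t)=\bigl((1-s)\theta+s\,g(\theta),\,t\bigr),\qquad s=\min(t,1).
\]
Linear interpolation in $\theta\in\bR$ is an isotopy from $h_gh_{g'}$ to $h_{gg'}$ that is stationary for $t=0$ and $t\geq1$. We thus have a homomorphism $\Lambda\to\Map(\bD_U)$, and it sends $z$ to the boundary twist or its inverse.
\end{proof}

\subsection{At most three exceptional ends.}

\begin{prop}\label{prop:vanishing}
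Let $e_1,\ldots,e_f$ be distinct stable ends, with $0\leq f\leq3$, and put $r=\max(1,f-1)$. Suppose that every other end $x$ satisfies one of the following.
\begin{enumerate}[nosep,label=\textup{(\alph*)}]
\item The orbit of $x$ accumulates at infinitely many stable ends.
\item $f\geq1$, and the orbit of $x$ accumulates at each of $e_1,\ldots,e_r$.
\end{enumerate}
Then all multi-twist classes of positive degree vanish in $H_*(\Map(S))$.
\end{prop}
\begin{proof}
Consider $\Phi(\lambda)$ in degree $d\geq1$. Choose disjoint stable neighbourhoods $U_i$ of the $e_i$ on which $\lambda$ is constant. By compactness and Lemmas \ref{lem:absorb} and \ref{lem:negligible}, there is a clopen partition
\[
E=U_1\sqcup\cdots\sqcup U_f\sqcup X\sqcup C,
\]
where $C$ is $d$-negligible and $X$ is absorbed by each of $e_1,\ldots,e_r$. If $f=0$ then $E=C$, so we may take $\lambda$ constant, and all the twists are trivial. Assume that $f\geq1$, and put $E'=U_1\sqcup\cdots\sqcup U_r\sqcup X$. After changing $\lambda$ on $C$, we may assume that it has a constant value $v_0$ on $E\sm E'$. The curves can then be taken in a subsurface $\bD_{E'}\subset S$.

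We use the integral groups $\cH_A$ of \S\ref{s:filling}. The boundary twist is central in $\Map(\bD_A)$, so Pontryagin product with it is an operator $\Delta$ of degree one on $\cH_A$, with $\Delta^2=0$. Root the dual tree of the curves at $v_0$, and define recursively
\[
w_v=[\lambda^{-1}(v)\cap E']\cdot\prod_{v'\text{ a child of }v}\Delta(w_{v'}).
\]
Then $\Phi(\lambda)$ is, up to sign, the image of $w_{v_0}\in\cH_{E'}$.

Put $u_i=[U_i]$. Let $\cR$ be the sum of the $\cH_A$ over the types $A$ absorbed by each of $e_1,\ldots,e_r$. It is closed under products and $\Delta$. By \eqref{eq:absorb} and Lemma \ref{lem:twist},
\begin{equation}\label{eq:rules}
wu_i=\epsilon(w)u_i,\qquad\Delta u_i=0\qquad(w\in\cR,\ i\leq r).
\end{equation}
Hence $w_v\in\cR$ if the subtree at $v$ contains none of $e_1,\ldots,e_r$, and $w_v\in\bZ u_i$ if it contains only $e_i$. If $r=1$, this gives $w_{v_0}=0$, since $d>0$.

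Now let $r=2$, so $f=3$. For $w\in\cH_A\subset\cR$, place $\bD_A$, $\bD_{U_1}$ and $\bD_{U_2}$ in the three inner holes of a lantern. The cross product of the lantern relation with $w$ is the Batalin--Vilkovisky identity (compare \cite{Ge})
\[
\Delta(wu_1u_2)+\Delta(w)u_1u_2+\Delta(u_1)wu_2+\Delta(u_2)wu_1
=\Delta(wu_1)u_2+\Delta(wu_2)u_1+\Delta(u_1u_2)w.
\]
By \eqref{eq:rules}, it reduces to $\Delta(u_1u_2)w=\epsilon(w)\Delta(u_1u_2)$. So the span of $u_1u_2$ and $\Delta(u_1u_2)$ is closed under $\Delta$ and under multiplication by $\cR$. It therefore contains $w_v$ whenever the subtree at $v$ contains both $e_1$ and $e_2$, and in particular for $v=v_0$.

Thus $\Phi(\lambda)=0$ if $d>1$. If $d=1$, it is a multiple of the twist about $\partial\bD_{E'}$, which is a curve cutting off $U_3\sqcup C$. As $C$ is negligible, this twist is homologous to the twist about a curve cutting off $U_3$. That vanishes by Lemma \ref{lem:twist}.
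\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
List $F$ as $e_1,\ldots,e_f$, with the deficient end last if there is one. (There is none if $f=1$.) All ends are stable, so each infinite orbit either satisfies (a) or is thin, and thin orbits satisfy (b). Apply Propositions \ref{prop:vanishing} and \ref{prop:reduce}, noting that $p_S\leq|F|\leq3$ if $p_S$ is finite.
\end{proof}

\section{Classes detected by summing over ends}\label{s:nonzero}

The identity component of $\Homeo(S)$ is contractible \cite{Ya}, so $B\Homeo(S)$ is weakly equivalent to $B\Map(S)$; see \cite[\S8]{PW}. Consider an $S$-bundle over a finite complex $M$ and a class $c\in H_d(M)$. If $c$ maps to zero in $H_d(\Map(S))$, then the bundle is pulled back along a map $f\colon M\to B$ of finite complexes with $f_*c=0$. To prove non-vanishing, it is therefore enough to detect $c$ by a class in the image of $f^*$, for every $f$ along which the bundle is pulled back.

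The group $\Homeo(S)$ acts continuously on the end compactification of $S$. So each invariant set of ends defines a bundle over $B$. Its total space is compact if the set is closed, and it is a covering space if the set is discrete.

\begin{lem}\label{lem:sum}
Let $f\colon M\to B$ be a map of connected finite complexes. Let $\cO\to B$ be a covering with fibre $O$ whose pullback to $M$ is trivial, and let $f_x\colon M\to\cO$, for $x\in O$, be the lifts of $f$. If $\zeta\in H^d(\cO;R)$ vanishes outside a compact set, then $\sum_xf_x^*\zeta$ is a finite sum and lies in the image of $f^*$.
\end{lem}
\begin{proof}
We may take $f$ simplicial and represent $\zeta$ by a finitely supported simplicial cocycle. Summing it over the lifts of each simplex gives a cocycle on $B$ with the required pullback.
\end{proof}

\subsection{Infinite genus.}

\begin{proof}[Proof of Theorem \ref{B}(2)]
Fix $j\geq\max(k,1)$. By B\"odigheimer and Tillmann \cite[Theorem 1.1]{BT}, for large $g$ the Euler class at the puncture induces a surjection $H_{2j}(\Map(\Sigma^1_{g,1}))\to H_{2j}(\mathbb{CP}^\infty)$. So there is a $\Sigma^1_{g,1}$-bundle over a connected finite complex $M$, trivialised along the boundary, and a class $c\in H_{2j}(M)$ on which the $j$th power of the Euler class equals $1$. Embed $\Sigma^1_{g,1}$ in $S$ and extend the bundle trivially. The image of $c$ in $H_{2j}(\Map(S))$ comes from $\Map_c(S)$. Suppose that this $S$-bundle is pulled back along $f\colon M\to B$.

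Let $\cX\to B$ be the surface bundle obtained by filling in all planar ends. As there is no mixed end, it contains the bundle with fibre $\oP=Q_0\sqcup\cdots\sqcup Q_k$. This is compact and is the union of covering spaces $\cQ_0,\ldots,\cQ_k$. Let $\tau\in H^2(\cX\times_B\cX)$ be the image of the Thom class of the diagonal. It vanishes off the diagonal, and its restriction to the diagonal is the vertical Euler class $\psi\in H^2(\cX)$. Since $\tau$ and $\mathrm{pr}_1^*\psi$ agree on the diagonal, by tautness they agree on an open neighbourhood $\mathcal V$ of it.

We claim that $\psi^j$ vanishes on the complement of a compact subset of $\cQ_0$. The idea is that a puncture close to a point of $Q_i$ is framed by the direction to that point. Choose a metric on $\cX$. For $1\leq i\leq k$, choose a continuous function $\rho\colon\cQ_i\to(0,\infty)$ such that, in the fibre containing $q$,
\begin{itemize}[nosep]
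\item all other points of $\cQ_i$ are at distance greater than $2\rho(q)$ from $q$;
\item $(y,q)\in\mathcal V$ whenever $y$ is within distance $\rho(q)$ of $q$.
\end{itemize}
Since $Q_i$ is discrete, small constants work locally, and a partition of unity gives $\rho$. The fibrewise open balls of radius $\rho(q)$ are disjoint. Their union $\cN_i$ is an open neighbourhood of $\cQ_i$, and sending each ball to its centre is a continuous map $r_i\colon\cN_i\to\cQ_i$. On $\cN_i\cap\cQ_0$, the map $y\mapsto(y,r_i(y))$ lands in $\mathcal V$ and misses the diagonal. Pulling back the equation $\mathrm{pr}_1^*\psi=\tau$ shows that $\psi=0$ on $\cN_i\cap\cQ_0$. By the relative cup product, $\psi^j$ vanishes on the union of these $k$ open subsets of $\cQ_0$. Its complement is $(\cQ_0\cup\cdots\cup\cQ_k)\sm\bigcup_i\cN_i$, which is compact. This proves the claim.

By Lemma \ref{lem:sum}, the class $\sum_{x\in\cP}f_x^*\psi^j$ lies in the image of $f^*$. The bundle over $M$ is trivial near every puncture other than that of $\Sigma^1_{g,1}$, so this class takes the value $1$ on $c$. Hence no non-zero multiple of $c$ dies in $H_{2j}(\Map(S))$.
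\end{proof}

\subsection{Genus zero with two deficient ends.}

\begin{proof}[Proof of Theorem \ref{C}(1)]
If $|F|\geq4$, there is a finite invariant set of at least four ends, and \cite[Theorem E]{PW} says that (I) then has a positive answer. So let $|F|\leq3$, with at least two deficient ends. Identify the end compactification of $S$ with the Riemann sphere. There are three cases. In each we specify a discrete invariant set $O$, a manifold $Y$ containing it and a closed submanifold $Z\subset Y$. Write $\mathrm{Conf}_2$ for the space of ordered pairs of distinct points.

\emph{Case 1: $|F|=2$.} Normalise $F=\{0,\infty\}$. There are thin orbits $O_1$, accumulating only at $\infty$, and $O_2$, accumulating only at $0$. Put
\[
O=O_1\times O_2,\qquad Y=\mathrm{Conf}_2(\bS^2\sm F),\qquad Z=\{x_1/x_2\in(0,1)\}.
\]

\emph{Case 2: $|F|=3$, and some thin orbit $O_1$ has a single accumulation point.} Normalise $F=\{0,1,\infty\}$ with this point at $\infty$. Put
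\[
O=O_1,\qquad Y=\bS^2\sm F,\qquad Z=(0,1).
\]

\emph{Case 3: $|F|=3$, and there is no such orbit.} Normalise $F=\{0,1,\infty\}$ with $0$ and $1$ deficient. There are thin orbits $O_1$ and $O_2$ with accumulation sets $\{1,\infty\}$ and $\{0,\infty\}$ respectively. Put
\[
O=O_1\times O_2,\qquad Y=\mathrm{Conf}_2(\bS^2\sm F),\qquad Z=\{0<x_1<x_2<1\}.
\]

Homeomorphisms of $S$ fix $F$ pointwise in Cases 1 and 3, and fix $\infty$ in Case 2. Kneser's theorem $\Homeo(\bS^2)\simeq\mathrm{PSL}_2(\mathbb C)$ \cite{Kn} identifies the corresponding stabilisers up to weak equivalence. So, for an $S$-bundle over a finite complex $B$, the structure group of the associated sphere bundle reduces, uniquely up to homotopy, to the rotations about $0$ in Case 1, to $\{z,1-z\}$ in Case 2, and to the trivial group in Case 3. These groups preserve $Z$, and in Cases 1 and 3 they preserve a co-orientation. The class dual to $Z$ in the $Y$-bundle therefore restricts to a class $\zeta$ on the covering $\cO$ with fibre $O$. It has degree $1$, $1$ or $2$ respectively, and we use coefficients $\bZ/2$ in Case 2.

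The class $\zeta$ vanishes outside a compact set. To see this, intersect the compact bundles with fibres $\overline O$ and $\overline Z$, the closures being taken in $\bS^2$ or $\bS^2\times\bS^2$. It suffices to check that no point of the intersection has a coordinate in $F$, since the intersection then lies in $\cO$. In Case 1 we have $|x_1|\leq|x_2|$ with $x_1\neq0$ and $x_2\neq\infty$. In Case 2 we have $x_1\in[0,1]$ with $x_1\neq0,1$. In Case 3 we have $0\leq x_1\leq x_2\leq1$ with $x_1\neq0$ and $x_2\neq1$. Each of these excludes coordinates in $F$.

Choose $a_i\in O_i$, and a small clopen neighbourhood $A_i$ of $a_i$ containing no other point of $F$ or of the chosen orbits. By Lemma \ref{lem:move}, we may position $E$ so that each $A_i$ lies in a small round disc which can be translated as follows without meeting other ends.
\begin{itemize}[nosep]
\item In Case 1, $A_1$ circles $A_2$ inside a round disc containing no other ends.
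\item In Case 2, $A_1$ travels along a small circle about $0$.
\item In Case 3, $A_1$ and $A_2$ travel independently along small circles about $0$ and $1$ respectively.
\end{itemize}
This defines an $S$-bundle over $M=\bS^1$ or $\bS^1\times\bS^1$. Its monodromy is the identity near $E$, so it is supported on a compact subsurface. The map $M\to Y$ traced by $a_1$, or by $(a_1,a_2)$, meets $Z$ once, transversely. For every other point of $O$, the corresponding map is null-homotopic in Cases 1 and 2, and factors through a circle in Case 3. So whenever this bundle is pulled back along $f\colon M\to B$, the class $\sum_xf_x^*\zeta$ takes the value $\pm1$ on $[M]$. By Lemma \ref{lem:sum}, the image of $[M]$ in $H_*(\Map(S))$ is non-zero.
\end{proof}

\subsection{An unstable surface.}
Our last argument uses the abelianisation of the mapping class group of a punctured sphere, as in \cite[\S7.3]{PW}. In place of one finite invariant set of ends, it uses a sequence of finite sets, almost all of which are preserved by any given homeomorphism.

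\begin{proof}[Proof of Theorem \ref{E}]
Recall the pointed spaces $(Y_n,y_n)$ of Example \ref{ex:Y}. Take the vertices of levels $n\geq1$ in the rooted binary tree, compactified by the Cantor set of ends of the tree. Let $X$ be obtained by replacing each vertex of level $n$ with $Y_n$, and $X'$ by replacing it with $Y_1\sqcup\cdots\sqcup Y_n$. Let $K\subset X$ and $K'\subset X'$ be the two Cantor sets at infinity. Put $E=X\sqcup X'$ and $S=\bS^2\sm E$.

Automorphisms of the tree act transitively on $K$ and on $K'$, and the orbit of any other end accumulates at all of $K'$. So no orbit is finite or thin.

Call an end \emph{scattered} if it has a countable neighbourhood. The set $K\cup K'$ is invariant, since it consists of the ends that are limits of scattered ends of every finite Cantor--Bendixson rank. Outside it, the copies of $y_1,y_2,\ldots$ are the only non-scattered limits of punctures, and they are distinguished by the ranks of the scattered ends accumulating at them. So the copies of $y_n$ form an orbit $O_n$. The accumulation set of $O_1$ is $K'$, and hence $K$ is invariant.

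The set $F_n=O_n\cap X$ has $2^n$ points. For any homeomorphism $h$ of $E$, the neighbourhood $h^{-1}(X)$ of $K$ contains $F_n$ for all large $n$, and then $h(F_n)=F_n$.

Let $T$ be the twist about a curve enclosing exactly the left half of $X$. Suppose that $T^m$ is a product of commutators. For all large $n$, the finitely many mapping classes involved preserve $F_n$, so $T^m$ is a product of commutators in $\Map(\bS^2\sm F_n)$. By the standard presentation of this group \cite[\S5.1.3]{FM}, the exponent sum in the half-twist generators is a homomorphism to $\bZ/(2^n-1)$. It sends $T$ to $a(a-1)$, where $a=2^{n-1}$. This is a unit, because $4a(a-1)=2^n(2^n-2)\equiv-1$. So $2^n-1$ divides $m$ for all large $n$, and $m=0$.
\end{proof}

\end{document}
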